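\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\real}{\mathbb{R}}
\newcommand{\homol}{\mathbb{H}}
\newcommand{\mm}[2]{\mathbb{#1}_{#2}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{An Elementary Proof of Stability for the Persistent Homology of
Fr\'{e}chet Functions of Metric Measure Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hang, M\'{e}moli and Mio defined the persistent homology of a compact metric measure
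space by coning its centrality function, and showed that it is stable in both the
interleaving and bottleneck distances. We prove their theorem, with the same hypotheses
and constants, directly from the definitions. The interleaving bound reduces to one
estimate on the cone. For the bottleneck bound, we replace the isometry theorem with
Frobenius' rank inequality and the sorting of two lists of numbers. The argument
applies directly to tame modules and uses no interval decomposition, interpolation,
marriage theorem or limit of matchings.
\end{abstract}

\section{Introduction}

This paper gives a short proof that a topological summary of probability distributions
on metric spaces is robust. By a metric measure space ($mm$-space) we mean a triple
$\mm{X}{\alpha}=(X,d_X,\alpha)$ formed by a compact metric space and a Borel
probability measure on it. For $p\geq 1$, the $p$th root of its Fr\'{e}chet function
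is the {\em centrality function}
\begin{equation}\label{E:centrality}
\sigma_{p,\mm{X}{\alpha}}(x)=\left(\int_X d_X^p(x,x')\,d\alpha(x')\right)^{1/p},
\end{equation}
which is $1$-Lipschitz by Minkowski's inequality. Hang, M\'{e}moli and Mio \cite{hmm}
extend this function to the cone on $X$ and take the persistent homology of the
sublevel sets. Their main result \cite[Theorem 4.6]{hmm} says that a distance
$\delta_p$ between $mm$-spaces bounds (i) the interleaving distance between the
resulting modules and (ii) the bottleneck distance between their diagrams, when the
spaces are triangulable.

The proof of (i) in \cite{hmm} passes through the homotopy type distance of Frosini,
Landi and M\'{e}moli \cite{flm}, a strong variant of it, and the two distances that
these induce by coning. We keep the underlying ideas, namely Minkowski's inequality
and homotopy invariance, but write down the interleaving at once. This takes one
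paragraph and no lemmas.

The difficulty of the theorem lies in (ii), which \cite{hmm} obtains by quoting the
isometry theorem for tame modules. The inequality that is needed, known as algebraic
stability, has several proofs. Those of Chazal et al.\ \cite{proximity,structure},
modeled on \cite{ceh}, combine a box lemma, an interpolation between the two modules
and a compactness argument. Bauer and Lesnick \cite{bl} start from interval
decompositions of pointwise finite-dimensional modules, prove a structure theorem for
submodules and quotients, derive an induced matching theorem, and then extend the
result to tame modules. Bjerkevik \cite{bjerkevik} applies Hall's theorem to interval
decompositions and splices two matchings. Recently, Moy \cite{moy} treated modules of
finite type by matrix reduction, and reached locally finite and then tame modules by
approximation. The elementary argument of Skraba and Turner \cite{st} concerns two
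filtrations of a single finite complex.

Our proof of (ii) only counts. The matching that we construct is that of Bauer and
Lesnick: it is their idea to factor a morphism through its image and to pair bars with
a common endpoint in order of length. Counting points of a diagram by differences of
ranks goes back at least to \cite{ceh}. What we add is the observation that Frobenius'
inequality, applied to two chains of linear maps, yields both the existence of this
matching and the bounds on its cost. Only ranks need to be finite, so the tame case
requires no separate treatment. The one fact that we take from persistence theory is
the defining property of a persistence diagram, which is needed to state (ii).

The paper has four further sections. Section \ref{S:ft} fixes terminology and Section
\ref{S:match} constructs the matching. Section \ref{S:mm} proves the stability theorem;
the proof of part (i) does not depend on Section \ref{S:match}. Section \ref{S:final}
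compares the argument with the earlier ones.

\section{Functional Spaces and Their Diagrams}\label{S:ft}

\subsection{Modules and Diagrams}

A {\em persistence module} $\VV$ consists of vector spaces $V_a$, $a\in\real$, over a
fixed field and functorial structure maps $V_a\to V_c$, $a\leq c$. All of our modules
vanish for sufficiently negative $a$. An {\em $\eps$-interleaving} between $\VV$ and
$\WW$ is a family of linear maps $V_a\to W_{a+\eps}$ and $W_a\to V_{a+\eps}$ that
commute with the structure maps and whose composites $V_a\to V_{a+2\eps}$ and
$W_a\to W_{a+2\eps}$ are structure maps. The infimum of the $\eps>0$ for which one
exists is $d_I(\VV,\WW)$.

If $A$ precedes $B$ in a chain of linear maps, we write $\rk(A,B)$ for the rank of the
composite from $A$ to $B$. A module $\VV$ is {\em tame} (q-tame in \cite{structure}) if
$\rk(V_a,V_c)<\infty$ whenever $a<c$. The {\em persistence diagram} $PD(\VV)$ of a tame
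module is the countable multiset of points $(b,d)$, with birth $b$ and death $d$
satisfying $-\infty<b<d\leq\infty$, such that
\begin{equation}\label{E:diagram}
\rk(V_a,V_c)=\#\{(b,d)\in PD(\VV) \,|\, b<a,\ d>c\}
\end{equation}
for all real $a<c$ that are not coordinates of its points
\cite[Section 2]{structure}. In particular, the quadrant $\{b<a,\ d>c\}$ contains
finitely many points for any $a<c$. Points are always counted with multiplicity.

The {\em bottleneck distance} $d_B$ between two diagrams is the infimum of the $\eps$
for which there is a partial bijection between them that changes each coordinate by at
most $\eps$ and leaves unmatched only points with $d-b\leq 2\eps$. Two infinite deaths
are considered to differ by $0$.

\subsection{Cones}

We use the cone construction of \cite{hmm}. Let $f\colon X\to\real$ be a continuous
function on a non-empty compact space. The cone $C_X$ is obtained from $X\times[0,1]$
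by collapsing $X\times\{1\}$ to a point, and $f$ extends to it as
\[
f^\ast([x,t])=(1-t)f(x)+t\max f\,.
\]
A continuous map $\phi\colon X\to Y$ extends to $\phi_c\colon C_X\to C_Y$ by
$\phi_c([x,t])=[\phi(x),t]$. The singular homology groups $H_i((C_X)_a)$ of the
sublevel sets $(C_X)_a=\{f^\ast\leq a\}$ form a persistence module
$\homol_i^\ast(\mm{X}{f})$, which is zero below $\min f$. The next lemma and its proof
are standard (cf.\,\cite{structure}).

\begin{lemma}\label{L:tame}
If $X$ is triangulable, then $\homol_i^\ast(\mm{X}{f})$ is tame.
\end{lemma}
\begin{proof}
Let $a<c$. The space $C_X$ is a finite simplicial complex, which we subdivide until
$f^\ast$ varies by less than $c-a$ on each closed simplex. The union $L$ of the closed
simplices that meet $(C_X)_a$ satisfies $(C_X)_a\subseteq L\subseteq(C_X)_c$. Hence the
structure map factors through the finite-dimensional space $H_i(L)$.
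\end{proof}

\section{Matching by Counting}\label{S:match}

We begin with two elementary facts.

\begin{lemma}[Frobenius' Inequality]\label{L:frob}
If $A\to B\to C\to D$ are linear maps and $\rk(B,C)<\infty$, then
\[
\rk(B,D)-\rk(A,D)\leq\rk(B,C)-\rk(A,C)\,.
\]
Equivalently, $\rk(A,C)-\rk(A,D)\leq\rk(B,C)-\rk(B,D)$.
\end{lemma}
\begin{proof}
Let $P\subseteq Q$ be the images of $A$ and $B$ in $C$. The map $T\colon C\to D$
induces a surjection $Q/P\to T(Q)/T(P)$.
\end{proof}

\begin{lemma}[Sorting]\label{L:sort}
Let $\eta>0$, $-\infty\leq\ell<\infty$, and let $A,B$ be multisets in $(\ell,\infty]$.
Write $A(t)$ and $B(t)$ for their numbers of elements greater than $t$. If
\[
B(t+\eta)\leq A(t)\leq B(t)<\infty
\]
for all but countably many real $t>\ell$, then there is an injection $j\colon A\to B$
with $x\leq j(x)\leq x+\eta$ whose image contains every element greater than
$\ell+\eta$.
\end{lemma}
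\begin{proof}
Since the counts are finite, we may list $A$ as $x_1\geq x_2\geq\cdots$ and $B$ as
$y_1\geq y_2\geq\cdots$, padding a finite list with copies of $\ell$. For a dense set
of $t>\ell$, the hypothesis says that
\[
y_k>t+\eta\ \Longrightarrow\ x_k>t\ \Longrightarrow\ y_k>t\,.
\]
Thus $x_k\leq y_k\leq x_k+\eta$ for every $k$. Set $j(x_k)=y_k$ whenever $x_k>\ell$. If
$y_k$ is not in the image, then $x_k=\ell$ and so $y_k\leq\ell+\eta$.
\end{proof}

\begin{proposition}\label{P:match}
If $\VV$ and $\WW$ are tame and $\eps$-interleaved, then
\[
d_B(PD(\VV),PD(\WW))\leq\eps\,.
\]
\end{proposition}
\begin{proof}
Put $\eta=2\eps$ and $W'_a=W_{a+\eps}$, so that the interleaving maps take the form
$V_a\to W'_a\to V_{a+\eta}$. Let $U_a$ be the image of $V_a\to W'_a$. These spaces form
a submodule $\UU$ of $\WW'$, which is therefore tame, and
\[
\rk(U_a,U_c)=\rk(V_a,W'_c)\,.
\]
Call $t\in\real$ {\em generic} if none of $t$, $t\pm\eta$ is a coordinate of a point of
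$PD(\UU)$, $PD(\VV)$ or $PD(\WW')$. This excludes countably many numbers.

\smallskip
\noindent{\em Points with a given birth.} Fix $b\in\real$. For $c>b$, let $n_U(c)$ and
$n_V(c)$ count the points of $PD(\UU)$ and $PD(\VV)$ in $\{b\}\times(c,\infty]$. Let
$c$ be generic. By the finiteness of quadrants, we can choose generic $a,a'$ with
$a<b<a'<c$ so that all points of these two diagrams in $(a,a')\times(c,\infty]$ have
birth $b$. Consider the chain
\[
V_a\to V_{a'}\to V_c\to W'_c\to V_{c+\eta}\,.
\]
As $Z$ runs through the last three terms, $\rk(V_{a'},Z)-\rk(V_a,Z)$ takes the values
$n_V(c)$, $n_U(c)$, $n_V(c+\eta)$, by \eqref{E:diagram}. Lemma \ref{L:frob} gives
\[
n_V(c+\eta)\leq n_U(c)\leq n_V(c)\,.
\]
Apply Lemma \ref{L:sort} to the deaths, with $\ell=b$. Doing so for every $b$, we obtain
an injection
\begin{equation}\label{E:up}
PD(\UU)\to PD(\VV)\,,\qquad(b,d)\mapsto(b,d+s)\,,
\end{equation}
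where $s\in[0,\eta]$ depends on the point. Its image contains all points with
$d-b>\eta$.

\smallskip
\noindent{\em Points with a given death.} Fix $d\in\real\cup\{\infty\}$. For $a<d$, let
$m_U(a)$ and $m_{W'}(a)$ count the points of $PD(\UU)$ and $PD(\WW')$ in
$(-\infty,a)\times\{d\}$. Let $a$ be generic. Choose generic $c,c'$ with $a<c<d<c'$ so
that all points of these two diagrams in $(-\infty,a)\times(c,c']$ have death $d$. (If
$d=\infty$, take $c$ large, $c'=\infty$ and $W'_\infty=0$.) Consider the chain
\[
W'_{a-\eta}\to V_a\to W'_a\to W'_c\to W'_{c'}\,.
\]
As $Z$ runs through the first three terms, $\rk(Z,W'_c)-\rk(Z,W'_{c'})$ takes the values
$m_{W'}(a-\eta)$, $m_U(a)$, $m_{W'}(a)$. Lemma \ref{L:frob} gives
\[
m_{W'}(a-\eta)\leq m_U(a)\leq m_{W'}(a)\,.
\]
Apply Lemma \ref{L:sort} to the negatives of the births, with $\ell=-d$. Doing so for
every $d$, we obtain an injection
\begin{equation}\label{E:left}
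PD(\UU)\to PD(\WW')\,,\qquad(b,d)\mapsto(b-s',d)\,,
\end{equation}
with $s'\in[0,\eta]$. Again, its image contains all points with $d-b>\eta$.

\smallskip
The diagram $PD(\WW)$ is the translate of $PD(\WW')$ by $(\eps,\eps)$. Hence, through
\eqref{E:up} and \eqref{E:left}, each point $(b,d)$ of $PD(\UU)$ pairs
\[
(b,\,d+s)\in PD(\VV)\qquad\text{with}\qquad(b+\eps-s',\,d+\eps)\in PD(\WW)\,.
\]
Since $s,s'\in[0,2\eps]$, this partial bijection changes each coordinate by at most
$\eps$, and all unmatched points have $d-b\leq2\eps$.
\end{proof}

\section{Metric Measure Spaces}\label{S:mm}

\subsection{The Distance $\delta_p$}

Fix $p\geq1$ and $mm$-spaces $\mm{X}{\alpha}$ and $\mm{Y}{\beta}$, with centrality
functions $f=\sigma_{p,\mm{X}{\alpha}}$ and $g=\sigma_{p,\mm{Y}{\beta}}$. As in
\cite{hmm}, we write $\homol_i^\ast(\mm{X}{\alpha,p})$ for $\homol_i^\ast(\mm{X}{f})$,
and $PD_i^\ast(\mm{X}{\alpha,p})$ for its diagram when it is tame. For a coupling $\mu$
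of $\alpha$ and $\beta$, that is, a Borel probability measure on $X\times Y$ with these
marginals, set
\[
d_{p,\mu}(x,y)=\left(\int_{X\times Y}|d_X(x,x')-d_Y(y,y')|^p\,d\mu(x',y')\right)^{1/p}.
\]

\begin{definition}[Hang et al.\,\cite{hmm}]\label{D:delta}
The distance $\delta_p(\mm{X}{\alpha},\mm{Y}{\beta})$ is the infimum of the $\eps>0$ for
which there are a coupling $\mu$ and continuous maps $\phi\colon X\to Y$ and
$\psi\colon Y\to X$ with the following properties:
\begin{itemize}
\item[(a)] $d_{p,\mu}(x,\phi(x))\leq\eps$ and $d_{p,\mu}(\psi(y),y)\leq\eps$ for all
$x\in X$ and $y\in Y$;
\item[(b)] some homotopy $F$ from the identity of $C_X$ to $\psi_c\circ\phi_c$ satisfies
$f^\ast(F(z,s))\leq f^\ast(z)+2\eps$ for all $(z,s)\in C_X\times[0,1]$;
\item[(c)] some homotopy $G$ from the identity of $C_Y$ to $\phi_c\circ\psi_c$ satisfies
$g^\ast(G(z,s))\leq g^\ast(z)+2\eps$ for all $(z,s)\in C_Y\times[0,1]$.
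\end{itemize}
\end{definition}

\subsection{Stability and Consistency}

\begin{theorem}[Stability of Persistent Homology \cite{hmm}]\label{T:main}
Let $\mm{X}{\alpha}$ and $\mm{Y}{\beta}$ be $mm$-spaces, $p\geq1$, and $i\geq0$ an
integer.
\begin{itemize}
\item[(i)] $d_I\big(\homol_i^\ast(\mm{X}{\alpha,p}),\homol_i^\ast(\mm{Y}{\beta,p})\big)
\leq\delta_p(\mm{X}{\alpha},\mm{Y}{\beta})$.
\item[(ii)] For triangulable $X$ and $Y$,
\[
d_B\big(PD_i^\ast(\mm{X}{\alpha,p}),PD_i^\ast(\mm{Y}{\beta,p})\big)
\leq\delta_p(\mm{X}{\alpha},\mm{Y}{\beta})\,.
\]
\end{itemize}
\end{theorem}
\begin{proof}
Let $\eps,\mu,\phi,\psi$ be as in Definition \ref{D:delta}. As functions of $(x',y')$,
the distances $d_X(x,x')$ and $d_Y(y,y')$ have $L^p(\mu)$-norms $f(x)$ and $g(y)$, so
$|f(x)-g(y)|\leq d_{p,\mu}(x,y)$. Let $y_0$ maximize $g$. Using (a) at the pairs
$(x,\phi(x))$ and $(\psi(y_0),y_0)$, we get
\begin{equation}\label{E:cone}
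\begin{split}
g^\ast(\phi_c([x,t]))&=(1-t)\,g(\phi(x))+t\,g(y_0)\\
&\leq(1-t)f(x)+t\,f(\psi(y_0))+\eps\ \leq\ f^\ast([x,t])+\eps\,.
\end{split}
\end{equation}
Thus $\phi_c$ restricts to maps $(C_X)_a\to(C_Y)_{a+\eps}$ and, by symmetry, $\psi_c$
restricts to maps $(C_Y)_a\to(C_X)_{a+\eps}$. These maps commute with inclusions. By (b)
and (c), the restrictions of $F$ and $G$ are homotopies from the inclusions
$(C_X)_a\subseteq(C_X)_{a+2\eps}$ and $(C_Y)_a\subseteq(C_Y)_{a+2\eps}$ to the two
composites. Applying $H_i$, as in \cite{flm}, gives an $\eps$-interleaving. The infimum
over $\eps$ yields (i).

For triangulable spaces, both modules are tame by Lemma \ref{L:tame}. Proposition
\ref{P:match} then bounds the bottleneck distance by the same $\eps$, which yields (ii).
\end{proof}

\noindent{\em Remark.} The metrics and measures served only to show that
$|g\circ\phi-f|\leq\eps$ and $|f\circ\psi-g|\leq\eps$. The proof therefore gives the
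bound $\eps$ for any continuous functions $f,g$ on compact spaces and any continuous
maps $\phi,\psi$ that satisfy these two inequalities together with (b) and (c).

\smallskip
The Wasserstein bound and the consistency statement of \cite{hmm} follow. We denote the
$p$-Wasserstein distance by $w_p$.

\begin{corollary}
Let $\alpha,\beta$ be Borel probability measures on a compact triangulable metric space
$X$. Then
\[
d_B\big(PD_i^\ast(\mm{X}{\alpha,p}),PD_i^\ast(\mm{X}{\beta,p})\big)
\leq\|\sigma_{p,\mm{X}{\alpha}}-\sigma_{p,\mm{X}{\beta}}\|_\infty
\leq w_p(\alpha,\beta)\,.
\]
If $\alpha_n$ is the empirical measure of the first $n$ terms of an i.i.d.\ sequence with
law $\alpha$, then $PD_i^\ast(\mm{X}{\alpha_n,p})\to PD_i^\ast(\mm{X}{\alpha,p})$ in
$d_B$ almost surely.
\end{corollary}
\begin{proof}
For the first inequality, use the Remark with identity maps and constant homotopies. The
second holds because, for every coupling $\mu$ and every $x$,
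\[
|\sigma_{p,\mm{X}{\alpha}}(x)-\sigma_{p,\mm{X}{\beta}}(x)|
\leq d_{p,\mu}(x,x)\leq\|d_X\|_{L^p(\mu)}\,.
\]
By the strong law of large numbers, almost surely
$\sigma_{p,\mm{X}{\alpha_n}}\to\sigma_{p,\mm{X}{\alpha}}$ at all points of a fixed
countable dense set. These functions are $1$-Lipschitz and $X$ is compact, so the
convergence is uniform.
\end{proof}

\section{Summary and Discussion}\label{S:final}

We proved both parts of the stability theorem from the definitions. The first paragraph
of the proof of Theorem \ref{T:main} takes the place of the route through Lemmas 2.6 and
2.7, Theorem 3.1, Corollary 3.2 and Proposition 4.5 of \cite{hmm}. It shortens that
route without changing its ideas. A reader who grants tameness and algebraic stability,
as \cite{hmm} does, needs only this paragraph.

The larger saving is that Section \ref{S:match} takes the place of the isometry theorem.
Proofs of algebraic stability for pointwise finite-dimensional modules would not suffice
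here without an extension step. For example, let $X\subset\real^2$ be the arc formed by
the segment from the origin to $(1,0)$ and the polar curve
$r=1+\theta\,|\sin(1/\theta)|$, $0<\theta\leq1$, with the Euclidean metric and the Dirac
measure at the origin. Its centrality function is $|x|$. The sublevel set $(C_X)_1$
retracts onto $\{x\in X\,|\,|x|\leq1\}$, which has infinitely many components, so
$H_0((C_X)_1)$ is infinite-dimensional. The counting argument is unaffected, since it
involves only ranks of maps between distinct levels.

\end{document}
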